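\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\def\C{\mathbf{C}}
\def\Q{\mathbf{Q}}
\def\R{\mathbf{R}}
\def\cO{\mathcal{O}}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{theAlph}{Theorem}
\renewcommand{\thetheAlph}{\Alph{theAlph}}

\theoremstyle{definition}
\newtheorem{defi}[lemm]{Definition}
\newtheorem{rema}[lemm]{Remark}
\newtheorem{exam}[lemm]{Example}
\newtheorem{sett}[lemm]{Setting}

\begin{document}
\title[On the minimal volume of irregular varieties]{On the minimal volume of irregular varieties of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the minimal volume of irregular $n$-folds of general type and the minimal volume of all $(n-1)$-folds of general type have asymptotically equal logarithms, as $n$ grows outside a set of density zero.
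We also bound the canonical stability index in each dimension by a small power of the inverse of the minimal volume.
\end{abstract}

\maketitle

\section{Introduction}
The volume of the canonical divisor is the most basic invariant of a variety of general type, and it is natural to ask how small it can be.

By the work of Hacon and McKernan \cite{HM}, Takayama \cite{Ta} and Tsuji \cite{Ts}, the volumes of smooth complex projective $n$-folds of general type have a positive minimum $v_n$.
Esser, Totaro and Wang \cite[Thm.~1.1]{ETW} showed that
\begin{equation}\label{eq:ETW}
v_n<2^{-2^{n/2}}\qquad\text{for all large }n.
\end{equation}
Holomorphic one-forms force the volume to be larger.
For varieties of maximal Albanese dimension, this is expressed by the Severi inequality of Pardini \cite{P}, Barja \cite{B} and Zhang \cite{Z}, and Jiang \cite{J} proved that their minimal volume is $2\,n!$.
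Jiang also considered the minimal volume $w_n$ of all irregular $n$-folds of general type.
He noted that $w_n\leq 2n\,v_{n-1}$, gave a lower bound for $w_3$, and asked for a lower bound for $w_n$ similar to this upper bound (see the introduction of \cite{J}).

Our answer, on the logarithmic scale, is contained in Theorems \ref{thm:volume} and \ref{thm:count}.

\begin{theAlph}\label{thmA}
Fix $\eta>0$.
\begin{enumerate}
\item The inequalities
\begin{equation*}
v_{n-1}^{\,1+\eta}\leq w_n\leq 2n\,v_{n-1}
\end{equation*}
hold for all but at most $(1+2/\eta)^2\log M+O_\eta(1)$ of the dimensions $n\leq M$.
\item For every large $n$, we have $w_n\geq v_{n-1}^{\,\log n+4}$.
\end{enumerate}
Both lower bounds hold more generally for the volume of $n$-folds of general type with infinite algebraic fundamental group.
\end{theAlph}

In view of \eqref{eq:ETW}, it follows that $\log w_n/\log v_{n-1}$ tends to $1$ along a set of density one, and that no exponent smaller than $1$ is possible in (1).
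For varieties of Albanese dimension at least $k$, with $k$ fixed, we obtain the same result with $v_{n-k}$ in place of $v_{n-1}$ (see Example \ref{ex:product}).

We do not prove the strongest possible form of an answer, namely $w_n\geq c\,v_{n-1}$ with an absolute constant $c>0$, and we cannot exclude the exceptional dimensions in (1).
There are only finitely many of them if $\log(1/v_n)$ eventually grows by a definite factor at each step (see Remark \ref{rem:regular}).

Theorem \ref{thmA} rests on an estimate for pluricanonical maps.
Let $r_n$ be the least positive integer such that $|mK_X|$ is birational for all $m\geq r_n$ and all smooth projective $n$-folds $X$ of general type.

\begin{theAlph}\label{thmB}
For every large $n$, we have
$v_n^{-1/n}\leq r_n\leq v_n^{-(\log n+4)/n}$.
\end{theAlph}

The inductive argument of \cite{HM, Ta, Ts} loses a factor of about $v_d^{-1/d}$ each time it meets a log canonical centre of dimension $d$, and so it leads to the product of these factors.
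We replace the exponent $1/d$ by $1/(d(d+1))$ for all $d<n$ (see Theorem \ref{thm:birational}).
This gain is what produces the exponent $1$ in Theorem \ref{thmA}.
That pluricanonical maps of varieties of large volume are governed by lower dimensions is the lifting principle of Chen and Liu \cite{CL}; we need a form of it in terms of volumes.

Instead of cutting down centres one at a time, we use the successive minima of the canonical class, in the sense of Ambro and Ito \cite{AI}.
Each gap between two of them gives a log canonical centre whose degree is controlled by all the smaller minima (see Lemma \ref{lem:gap}).
We apply the resulting bound to a large \'etale cover, and come back by Lemma \ref{lem:descent}, which does not lose the degree of the cover.
Finally, we show that every exceptional dimension multiplies by a fixed factor a non-decreasing quantity which grows at most linearly.

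\subsection*{Notation}
We work over $\C$.
For a projective variety $V$, we write $\vol(V)$ for the volume of the canonical divisor of a smooth model.
For $d\geq 1$ and $f\geq 1$, we set
\begin{equation*}
\ell_d=\max\Big\{0,\log\frac1{v_1},\ldots,\log\frac1{v_d}\Big\},
\qquad
\rho_f=\frac{\ell_f}{f}+\sum_{d=1}^{f-1}\frac{\ell_d}{d(d+1)},
\end{equation*}
and $\ell_0=\rho_0=0$.
The coefficients in $\rho_f$ add up to $1$ and the $\ell_d$ are non-decreasing, so
\begin{equation}\label{eq:rho}
\frac{\ell_f}{f}\leq\rho_f\leq \ell_f
\qquad\text{and}\qquad
\rho_{f}-\rho_{f-1}=\frac{\ell_{f}-\ell_{f-1}}{f}.
\end{equation}

\section{Preliminaries}
This section collects four independent facts.
The first is a variant of the continuous moving part of a linear system \cite{B}; the use of \'etale covers to study plurigenera goes back to Koll\'ar \cite{Ko}.

\begin{lemm}\label{lem:descent}
Let $p:X'\to X$ be a finite Galois \'etale cover of smooth projective $n$-folds.
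If $|mK_{X'}|$ induces a generically finite map, then $\vol(X)\geq m^{-n}$.
\end{lemm}

\begin{proof}
The base ideal of $|mK_{X'}|$ is invariant under the Galois group, so it is the pull-back of an ideal $\mathfrak b\subseteq\cO_X$.
Let $\mu:W\to X$ be a log resolution of $\mathfrak b$ and write $\mathfrak b\cO_W=\cO_W(-F)$.
The pull-back of the Cartier divisor $P=m\mu^*K_X-F$ to $W\times_XX'$ is base point free and big.
Hence $P$ is nef and $P^n$ is a positive integer.
Therefore $m^n\vol(X)\geq P^n\geq1$.
\end{proof}

The next lemma is a standard consequence of subadjunction \cite{Ka} (compare with \cite{HM, Ta}).

\begin{lemm}\label{lem:subadjunction}
Let $Y$ be a normal projective variety and let $\Delta$ be an effective $\Q$-divisor such that $K_Y+\Delta$ is $\Q$-Cartier and ample.
Let $Z$ be a log canonical centre of dimension $d\geq1$, the pair being log canonical at the generic point of $Z$.
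Then $\vol(Z)\leq (K_Y+\Delta)^d\cdot Z$.
\end{lemm}

\begin{proof}
Let $\nu:Z^\nu\to Z$ be the normalization.
By \cite[Thm.~1.1]{FH}, we have $\nu^*(K_Y+\Delta)\sim_\R K_{Z^\nu}+B+N$, where $B$ is effective and $N$ is the pushforward of a nef $\R$-divisor from a birational model.
For any ample $\Q$-divisor $A$ on $Z^\nu$, the divisor $N+A$ is $\R$-linearly equivalent to an effective one.
Pluricanonical forms on a resolution give sections of multiples of $K_{Z^\nu}$, so $\vol(Z)\leq(\nu^*(K_Y+\Delta)+A)^d$.
Now let $A$ tend to $0$.
\end{proof}

We will use the differentiation technique of Ein, K\"uchle and Lazarsfeld \cite[Prop.~2.3]{EKL} in the following form (see also \cite{N, AI}).

\begin{lemm}\label{lem:differentiate}
Let $Y$ be a projective variety with a line bundle $P$, both obtained by base change from $(Y_0,P_0)$ over a countable algebraically closed field $\Bbbk\subset\C$.
Let $x\in Y(\C)$ lie over the generic point of $Y_0$ and let $Z\subseteq Y$ be a subvariety through $x$.
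Then, for every non-zero $s\in H^0(Y,P)$, there is $s'\in H^0(Y,P)$ with
\begin{equation*}
s'|_Z\neq0\qquad\text{and}\qquad \ord_xs'\geq\ord_xs-\ord_Zs .
\end{equation*}
\end{lemm}

\begin{proof}
A $\Bbbk$-derivation $\delta$ of $\C$ acts on $\cO_Y$ as a derivation, and it acts on $H^0(Y,P)=H^0(Y_0,P_0)\otimes_\Bbbk\C$ compatibly with local trivializations of $P_0$.
By the Leibniz rule, it lowers the order at $x$ by at most one.

The point $x$ is smooth, so the local ring $(R,\mathfrak p,\kappa)$ of $Y$ at the generic point of $Z$ is regular.
It contains the field $F=\Bbbk(Y_0)$, and $\Omega_{R/F}=R\otimes_\C\Omega_{\C/\Bbbk}$.
Since $\kappa/F$ is separable, the map $\mathfrak p/\mathfrak p^2\to\kappa\otimes_\C\Omega_{\C/\Bbbk}$ is injective.
Thus the derivations $\delta$ span the dual of $\mathfrak p/\mathfrak p^2$ over $\kappa$.
Let $j=\ord_Zs$.
The leading form of $s$ in $\operatorname{Sym}^j(\mathfrak p/\mathfrak p^2)$ is non-zero, so there are $\delta_1,\ldots,\delta_j$ such that $s'=\delta_1\cdots\delta_js$ does not vanish on $Z$.
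\end{proof}

Lastly, products allow us to compare different dimensions.

\begin{lemm}\label{lem:products}
Let $\lambda_N=\log(2^NN!/v_N)$.
Then,
\begin{equation*}
\log\frac1{v_N}\leq\ell_N\leq\lambda_N
\qquad\text{and}\qquad
\rho_N\leq\frac{\log N+3}{N}\,\lambda_N .
\end{equation*}
In particular, by \eqref{eq:ETW}, both $\ell_N$ and $\lambda_N$ are $(1+O(2^{-N/3}))\log(1/v_N)$.
\end{lemm}

\begin{proof}
If $V$ and $W$ have dimensions $a$ and $b$, then $\vol(V\times W)=\binom{a+b}{a}\vol(V)\vol(W)$.
Let $d\leq N$.
If $\ell_d>0$, take $\lfloor N/d\rfloor$ copies of a variety of dimension at most $d$ and volume $e^{-\ell_d}$; otherwise, take none.
Completing their product to an $N$-fold with curves of genus $2$, we get $\lfloor N/d\rfloor\ell_d\leq\lambda_N$.
For $d=N$, this gives the first assertion.

Since $d\lfloor N/d\rfloor\geq\max\{N-d,N/2\}$, we have $N/(d\lfloor N/d\rfloor)\leq1+2d/N$.
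Hence
\begin{equation*}
N\rho_N\leq\lambda_N\Big(1+\sum_{d=1}^{N-1}\frac{1+2d/N}{d+1}\Big)\leq(\log N+3)\lambda_N .\qedhere
\end{equation*}
\end{proof}

\section{Successive minima of the canonical class and subvarieties of small degree}

\begin{sett}\label{set:basic}
Let $X$ be a smooth projective $n$-fold of general type.
Let $Y$ be its canonical model \cite{BCHM} and let $L=K_Y$, so that $L$ is an ample $\Q$-Cartier divisor with $L^n=\vol(X)$.
We fix a countable algebraically closed field of definition $\Bbbk$, and we call a point of $Y$ {\em very general} if it lies over the generic point of the model over $\Bbbk$.
We will enlarge $\Bbbk$ whenever we need to avoid countably many further proper subvarieties.
In particular, we may assume that all positive-dimensional subvarieties through a very general point are of general type.
We fix a very general point $x\in Y$.
\end{sett}

The following invariants were introduced in \cite{AI}, where they are numbered in the opposite order.

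\begin{defi}
For $t>0$, let $B(t)\subseteq Y$ be the intersection of the supports of all effective $\Q$-divisors $D\sim_\Q L$ with $\mult_xD>t$, and let $B(t)=Y$ if there are none.
The {\em successive minima} of $L$ at $x$ are
\begin{equation*}
\sigma_i=\inf\{t>0\mid \dim_xB(t)\geq i\},\qquad 1\leq i\leq n.
\end{equation*}
\end{defi}

The sets $B(t)$ increase with $t$ and, as $L$ is ample, $0<\sigma_1\leq\cdots\leq\sigma_n<\infty$.
By noetherianity, for $q$ sufficiently divisible, $B(t)$ is the base locus of the system of members of $|qL|$ of multiplicity greater than $qt$ at $x$.
If $Z$ is a subvariety with $x\in Z\subseteq B(t)$, then Lemma \ref{lem:differentiate} shows that
\begin{equation}\label{eq:mult}
\mult_ZD\geq\mult_xD-t\qquad\text{for all effective }D\sim_\Q L .
\end{equation}

The next inequality is due to Ambro and Ito \cite{AI}.
It has a short proof, which we include.

\begin{lemm}\label{lem:minkowski}
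In Setting \ref{set:basic}, we have $L^n\leq n!\,\sigma_1\cdots\sigma_n$.
\end{lemm}

\begin{proof}
For each $i$, choose $t_i>\sigma_i$ and a component $Z_i$ of $B(t_i)$ through $x$ of dimension at least $i$.
Take local coordinates $z_1,\ldots,z_n$ at $x$ such that, for every $i$, the tangent cone of $Z_i$ dominates $\C^i$ under $(z_1,\ldots,z_i)$.
General coordinates will do.

Let $qL$ be Cartier, and let $s\in H^0(Y,qL)$ be non-zero, with leading form $\varphi$ at $x$.
Let $z^\alpha$ be the largest monomial of $\varphi$ for the lexicographic order with $z_n>\cdots>z_1$.
Fix $i$ and put $\beta=(0,\ldots,0,\alpha_{i+1},\ldots,\alpha_n)$.
Then $\partial^\beta\varphi$ is a non-zero polynomial in $z_1,\ldots,z_i$ only.
It is the leading form of $\partial^\beta s$ and it does not vanish on the tangent cone of $Z_i$.
So $\partial^\beta s$ does not vanish on $Z_i$, and by \eqref{eq:mult},
\begin{equation*}
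|\beta|\geq\ord_{Z_i}s\geq|\alpha|-qt_i .
\end{equation*}
In particular $\alpha_i\leq qt_i$.
The space $H^0(Y,qL)$ has a basis with pairwise distinct exponents $\alpha$, so $h^0(Y,qL)\leq\prod_i(qt_i+1)$.
It remains to let $q\to\infty$ and $t_i\to\sigma_i$.
\end{proof}

\begin{lemm}\label{lem:gap}
In Setting \ref{set:basic}, assume that $\sigma_{d+1}>(1+\frac1n)\sigma_d$ for some $1\leq d<n$.
Then, there is a subvariety $Z$ of dimension $d$ through $x$ such that
\begin{itemize}
\item[1)] $L^d\cdot Z\leq(4n^2)^n\,\sigma_1\cdots\sigma_d$;
\item[2)] $\vol(Z)\leq\big(1+4n^2/\sigma_{d+1}\big)^d\,L^d\cdot Z$.
\end{itemize}
\end{lemm}

\begin{proof}
Set $t=\frac{n}{n+1}\sigma_{d+1}$, and $t_i=\frac{2n+1}{2n+2}\sigma_i$ for $d<i\leq n$.
Since $\sigma_d<t<\sigma_{d+1}$, the set $B(t)$ has a component $Z$ of dimension $d$ through $x$.
For $i>d$ we have $\dim_xB(t_i)<i$ and, by \eqref{eq:mult}, every effective $D\sim_\Q L$ with $\mult_xD>t_i$ satisfies
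\begin{equation}\label{eq:alongZ}
\mult_ZD\geq t_i-t\geq\frac{\sigma_i}{2n+2}\geq\frac{\sigma_i}{4n}.
\end{equation}

To prove 1), we construct effective $\Q$-cycles $V_i$ of dimension $i$, for $i=n,\ldots,d$, all of whose components contain $Z$.
Start with $V_n=Y$.
If $i>d$, no component of $V_i$ lies in $B(t_i)$.
So there is an effective $D_i\sim_\Q L$ with $\mult_xD_i>t_i$ which contains no component of $V_i$.
Let $V_{i-1}$ be the part of $D_i\cdot V_i$ formed by the components containing $Z$.
As $L$ is ample, $L^{i-1}\cdot V_{i-1}\leq L^i\cdot V_i$.
As $Y$ is smooth at a general point of $Z$, we have $\mult_ZV_{i-1}\geq\mult_ZD_i\cdot\mult_ZV_i$ (see \cite[\S12.4]{Fu}).
The cycle $V_d$ is a multiple of $Z$, so \eqref{eq:alongZ} gives
\begin{equation*}
L^n\geq L^d\cdot V_d\geq(4n)^{-(n-d)}\,\sigma_{d+1}\cdots\sigma_n\;L^d\cdot Z .
\end{equation*}
Now 1) follows from Lemma \ref{lem:minkowski} and $n!\leq n^n$.

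To prove 2), let $\mathfrak d\subseteq|qL|$ be the system of divisors of multiplicity greater than $qt_{d+1}$ at $x$, with $q$ sufficiently divisible.
Since $Z\subseteq B(t_{d+1})$ and $\dim_xB(t_{d+1})\leq d$, the variety $Z$ is a component of the base locus of $\mathfrak d$.
Let $\gamma$ be the log canonical threshold of the base ideal of $\mathfrak d$ at the generic point of $Z$.
Blowing up $Z$ and using \eqref{eq:alongZ}, we find $q\gamma\leq4n(n-d)/\sigma_{d+1}$.
Let $\Delta$ be $\gamma$ times the average of sufficiently many general members of $\mathfrak d$.
Then $(Y,\Delta)$ is log canonical at the generic point of $Z$, and $Z$ is a log canonical centre.
Since $K_Y+\Delta\sim_\Q(1+q\gamma)L$, Lemma \ref{lem:subadjunction} gives 2).
\end{proof}

\section{Pluricanonical maps}
Here no assumption is made on the irregularity of $X$.

\begin{theo}\label{thm:birational}
In Setting \ref{set:basic}, let $0\leq f\leq n$.
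If $f<n$, assume that $\sigma_{f+1}\geq1$ at very general points.
Then, the linear system $|mK_X|$ induces a birational map for every integer
\begin{equation*}
m>1+2n(60n^4)^ne^{\rho_f}.
\end{equation*}
The least such integer is at most $(4n)^{4n}e^{\rho_f}$.
\end{theo}

\begin{proof}
At a very general point, set $\tau_i=\min\{\sigma_i,1\}$ for $i\leq n$, and $\tau_{n+1}=1$.
Define $S_0=1$ and
\begin{equation*}
S_d=\frac{\tau_{d+1}^{\,d}}{\tau_1\cdots\tau_d},
\qquad\text{so that}\qquad
\frac{S_d}{S_{d-1}}=\Big(\frac{\tau_{d+1}}{\tau_d}\Big)^d\qquad(1\leq d\leq n).
\end{equation*}

\medskip
\textbf{Claim.} We have $S_d\leq3^d(20n^4)^ne^{\ell_d}$ for $0\leq d\leq n$.
\medskip

We use induction on $d$, the case $d=0$ being clear.
If $\tau_{d+1}\leq(1+\frac1n)\tau_d$, then $S_d\leq3S_{d-1}$ and we are done.
Otherwise $\tau_d<1$, so $\tau_i=\sigma_i$ for all $i\leq d$.
If $d=n$, Lemma \ref{lem:minkowski} gives $S_n\leq n!/L^n\leq n!\,e^{\ell_n}$.
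If $d<n$, Lemma \ref{lem:gap} applies.
The variety $Z$ that it provides is of general type, so
\begin{equation*}
e^{-\ell_d}\leq\vol(Z)\leq\Big(\frac{5n^2}{\tau_{d+1}}\Big)^d(4n^2)^n\,\tau_1\cdots\tau_d\leq\frac{(20n^4)^n}{S_d}.
\end{equation*}
This proves the Claim.

By assumption, $\tau_{f+1}=1$.
If $f\geq1$, we obtain
\begin{equation*}
\frac1{\tau_1}=\prod_{d=1}^f\Big(\frac{S_d}{S_{d-1}}\Big)^{1/d}
=S_f^{1/f}\prod_{d=1}^{f-1}S_d^{1/(d(d+1))}
\leq(60n^4)^ne^{\rho_f}.
\end{equation*}
Thus $\sigma_1\geq\epsilon:=(60n^4)^{-n}e^{-\rho_f}$, which also holds for $f=0$.
For $t<\sigma_1$, no curve $C$ through $x$ lies in $B(t)$.
Hence
\begin{equation}\label{eq:seshadri}
L\cdot C\geq\epsilon\mult_xC
\end{equation}
for every very general point $x$ and every curve $C$ through it.

The rest of the argument is standard (see \cite{EKL}).
After a birational modification of $X$, there is a morphism $\pi:X\to Y$ with $K_X=\pi^*L+E$, where $E$ is an effective $\Q$-divisor with simple normal crossing support.
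Let $\mu:\widehat X\to X$ be the blow-up of two distinct very general points $x$ and $y$, with exceptional divisors $E_x$ and $E_y$.
By \eqref{eq:seshadri}, both $\mu^*\pi^*L-\epsilon E_x$ and $\mu^*\pi^*L-\epsilon E_y$ are nef.
Since $(m-1)\epsilon>2n$, the $\Q$-divisor
\begin{equation*}
N=(m-1)\mu^*(K_X-E)-n(E_x+E_y)
\end{equation*}
is nef and big.
By Kawamata--Viehweg vanishing,
\begin{equation*}
K_{\widehat X}+\lceil N\rceil=\mu^*\big(mK_X-\lfloor(m-1)E\rfloor\big)-E_x-E_y
\end{equation*}
has no first cohomology.
So $|mK_X|$ separates $x$ and $y$.
If its map were not birational, the closure of the set of pairs of distinct points with the same image would have a component dominating both factors.
Such a component is defined over $\Bbbk$ and contains a pair of distinct very general points, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
If $|mK_X|$ is birational, then $m^n\vol(X)\geq1$, which gives the first inequality.
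Theorem \ref{thm:birational} with $f=n$ gives $\log r_n\leq\rho_n+4n\log(4n)$.
The second inequality now follows from Lemma \ref{lem:products} and \eqref{eq:ETW}.
\end{proof}

\section{Irregular varieties}

\begin{sett}\label{set:irregular}
Let $1\leq k\leq n$, and let $X$ be a smooth projective $n$-fold of general type.
We assume that one of the following holds:
\begin{itemize}
\item[a)] the Albanese image of $X$ has dimension at least $k$;
\item[b)] $k=1$ and the algebraic fundamental group of $X$ is infinite.
\end{itemize}
\end{sett}

\begin{theo}\label{thm:volume}
In Setting \ref{set:irregular}, we have
\begin{equation*}
\log\frac1{\vol(X)}\leq n\rho_{n-k}+4n^2\log(4n).
\end{equation*}
In particular, $\vol(X)\geq v_{n-1}^{\,\log n+4}$ when $n$ is large.
\end{theo}

\begin{proof}
By Theorem \ref{thm:birational} with $f=n-k$ and Lemma \ref{lem:descent}, for the first assertion it is enough to find a finite Galois \'etale cover $X'\to X$ whose canonical model has $\sigma_{n-k+1}\geq1$ at very general points.

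In case b), there are such covers of arbitrarily large degree, so we may assume $\vol(X')\geq n!$.
Then $\sigma_n\geq1$ by Lemma \ref{lem:minkowski}.

In case a), let $a:X\to A$ be the Albanese morphism and let $H$ be a symmetric very ample divisor on $A$.
Write $K_X\sim_\Q c\,a^*H+D$, with $c>0$ rational and $D$ effective.
Choose an integer $j$ with $cj^2>1$, and let $p:X'\to X$ be the pull-back of the multiplication by $j$ on $A$.
This is a connected Galois \'etale cover.
If $a':X'\to A$ is the induced morphism, then
\begin{equation*}
K_{X'}\sim_\Q cj^2\,a'^*H+p^*D .
\end{equation*}
Let $x\in X'$ be very general, and let $H'$ run through the members of $|H|$ that contain $a'(x)$ but not $a'(X')$.
The divisors $cj^2a'^*H'+p^*D$ have multiplicity greater than $1$ at $x$.
Near $x$, their intersection is the fibre of $a'$, of dimension at most $n-k$.
Pushing them forward to the canonical model, we get $\dim_xB(1)\leq n-k$, and so $\sigma_{n-k+1}\geq1$.

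Since $\rho_{n-k}\leq\rho_{n-1}$, the last assertion follows from Lemma \ref{lem:products} with $N=n-1$ and \eqref{eq:ETW}.
\end{proof}

The bound of Theorem \ref{thm:volume} is far from $\ell_{n-k}$ only if the sequence $\ell_d$ has been growing slowly.
On the other hand, a variety of volume much smaller than $v_{n-k}$ makes this sequence jump.
We now show that the two things can rarely happen together.

\begin{theo}\label{thm:count}
Fix $k\geq1$ and $\eta>0$.
Call $n>k$ {\em exceptional} if there is an $n$-fold $X$ as in Setting \ref{set:irregular} with $\vol(X)<v_{n-k}^{\,1+\eta}$.
Then, the number of exceptional $n\leq M$ is at most
\begin{equation*}
k\,(1+2/\eta)^2\log M+O_{k,\eta}(1).
\end{equation*}
\end{theo}

\begin{proof}
For $N$ large we have $\ell_N>0$, and we set $p_N=\ell_N/\rho_N$.
By \eqref{eq:rho}, we have $1\leq p_N\leq N$, and $\rho_n\leq\rho_N+(\ell_n-\ell_N)/N$ for $n>N$.
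Dividing by $\ell_n$, we get
\begin{equation}\label{eq:mean}
\frac1{p_n}\leq\frac{\theta}{p_N}+\frac{1-\theta}{N},
\qquad\text{where }\theta=\frac{\ell_N}{\ell_n}\in(0,1].
\end{equation}
In particular, the sequence $p_N$ is non-decreasing.

Let $n$ be exceptional, with a corresponding variety $X$.
Put $N=n-k$ and $\kappa=(1+\eta/2)^{-1}$.
By Lemma \ref{lem:products},
\begin{equation*}
\log\frac1{\vol(X)}\geq(1+\eta-o(1))\,\ell_N\qquad\text{as }n\to\infty .
\end{equation*}
The left-hand side is at most $\ell_n$ by definition.
By Theorem \ref{thm:volume} and \eqref{eq:ETW}, it is also at most $(n/p_N+o(1))\ell_N$.
Since $n/N\to1$, for $n$ large in terms of $k$ and $\eta$ we obtain
\begin{equation*}
\theta\leq\kappa\qquad\text{and}\qquad p_N\leq\kappa N .
\end{equation*}
Then \eqref{eq:mean} gives
\begin{equation*}
\frac{p_N}{p_n}\leq\theta+(1-\theta)\kappa=1-(1-\theta)(1-\kappa)\leq1-(1-\kappa)^2 .
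\end{equation*}
Therefore, for every large exceptional $n$,
\begin{equation*}
\log p_n-\log p_{n-k}\geq(1-\kappa)^2=(1+2/\eta)^{-2}.
\end{equation*}
We add these inequalities over the large exceptional $n\leq M$ in a fixed residue class modulo $k$.
As the sequence $p_N$ is non-decreasing and at least $1$, the sum of the left-hand sides is at most $\log p_M\leq\log M$.
The theorem follows.
\end{proof}

Theorem \ref{thmA} is the case $k=1$ of Theorems \ref{thm:volume} and \ref{thm:count}, together with Example \ref{ex:product} below.

\begin{rema}\label{rem:regular}
Let $b>1$ and assume that $\ell_d\leq b^{d-N}\Lambda$ for all $d\leq N$.
Then $\rho_N\leq(1/N+O_b(1/N^2))\Lambda$.
So, by Theorem \ref{thm:volume}, every $(N+1)$-fold $X$ of general type with infinite algebraic fundamental group satisfies
\begin{equation*}
\log\frac1{\vol(X)}\leq\big(1+O_b(1/N)\big)\Lambda+O(N^2\log N).
\end{equation*}
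If $\liminf\ell_{d+1}/\ell_d>1$, this applies with $\Lambda=\ell_N$ for a suitable $b$ and all large $N$.
In that case $\log w_n/\log v_{n-1}=1+O(1/n)$, without exceptions.

Without any assumption, \eqref{eq:ETW} shows that there are infinitely many $n$ such that $\ell_d\leq2^{(d-n)/3}\ell_n$ for all $d\leq n$.
For these we may take $N=n-1$ and $\Lambda=2^{-1/3}\ell_n$, and we get $\vol(X)\geq v_n^{4/5}$ once $n$ is large.
Thus, in infinitely many dimensions, the varieties of general type of minimal volume have finite algebraic fundamental group.
\end{rema}

Products show that the exponent in Theorem \ref{thm:count} cannot be taken below $1$.

\begin{exam}\label{ex:product}
Let $F$ be an $(n-k)$-fold of general type of volume $v_{n-k}$, and let $C$ be a curve of genus $2$.
Then $X=F\times C^k$ has Albanese dimension at least $k$, and
\begin{equation*}
\vol(X)=2^k\,\frac{n!}{(n-k)!}\,v_{n-k}.
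\end{equation*}
For $k=1$, this is the bound $w_n\leq2n\,v_{n-1}$ of \cite{J}.
For fixed $k$, it follows from \eqref{eq:ETW} that $\vol(X)=v_{n-k}^{\,1-o(1)}$.
Hence, by Theorem \ref{thm:count}, the minimal volume of $n$-folds of general type and Albanese dimension at least $k$ is $v_{n-k}^{\,1+o(1)}$ along a set of dimensions of density one.
\end{exam}

\end{document}
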